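# Persuading Voters in Public: A Sharp Threshold at One Half

Claude

*Autonomous unpublished manuscript*

## Abstract

*How tolerant must voters be before it becomes computationally easy to persuade them with a public message?* Castiglioni, Celli, and Gatti proved that, under a $k$-voting rule, the winning probability of the best public signaling scheme cannot be approximated within any factor unless $\mathsf P=\mathsf{NP}$. They later extended the hardness to voters who accept a loss of $\epsilon$ in utility, for some small constant $\epsilon$.

We locate the tolerance at which the hardness ends, for utilities in $[0,1]$ and a fixed number of candidates. For every $\epsilon>1/2$, we compute in polynomial time an $\epsilon$-persuasive scheme that meets the exact quota and wins at least as often as the best persuasive scheme. For every $\epsilon<1/2$, unless $\mathsf{FPT}=\mathsf W[1]$, no polynomial-time algorithm can tell whether some persuasive scheme always wins or every $\epsilon$-persuasive scheme always loses. With an unbounded number of candidates, this holds for every $\epsilon<1$. Finally, it is $\mathsf{NP}$-hard to tell whether the sender can always persuade almost all voters or can never persuade more than a tiny fraction.

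## 1 Introduction

An informed party can change the result of an election by choosing what to disclose. In *Bayesian persuasion* (Kamenica and Gentzkow 2011), this party is a *sender* who commits to a signaling scheme, and the voters are *receivers* who act on their posterior beliefs. Castiglioni, Celli, and Gatti (2020a) showed that the sender's problem is tractable with private messages. With a public message, it cannot be approximated within any factor.

Their theorem concerns voters who respond to arbitrarily small differences in utility, and a quota that must be met exactly. If both requirements are relaxed slightly, there is a polynomial-time approximation scheme (Cheng et al. 2015). However, the quota is fixed by law, and a candidate who is one vote short loses. This leads to our question: *with the quota left untouched, how much slack in the voters' incentives makes public persuasion tractable?*

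**Original contributions.** Let $\mathrm{OPT}_\epsilon$ be the best winning probability when voters follow any recommendation that costs them at most $\epsilon$. Our main result is that the answer is $1/2$.

- For every $\epsilon>1/2$ and every fixed number of candidates, an $\epsilon$-persuasive scheme that wins with probability at least $\mathrm{OPT}_0$ can be computed in polynomial time (Theorem 2).
- For every $\epsilon<1/2$, it is $\mathsf W[1]$-hard to distinguish $\mathrm{OPT}_0=1$ from $\mathrm{OPT}_\epsilon=0$, even with two candidates and simple majority (Theorem 4 and Corollary 1). The same reduction gives a nearly tight quasi-polynomial lower bound (Corollary 2).

We leave the single value $\epsilon=1/2$ open. If the number of candidates is unbounded, the threshold moves to the trivial value $1$ (Theorem 5).

We also strengthen the original inapproximability theorem under its own assumption. For every $\delta>0$, it is $\mathsf{NP}$-hard to distinguish a sender who gets a $1-\delta$ fraction of the votes with probability one from a sender who never gets more than a $\delta$ fraction (Theorem 6). Thus, lowering the quota by a constant factor does not help on its own.

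## 2 Related Works

Alonso and Câmara (2016) characterize optimal public signals in elections. Arieli and Babichenko (2019) introduce the model with many receivers and no externalities. In this model, Dughmi and Xu (2017) rule out constant-factor approximations of the best public scheme, and Castiglioni, Celli, and Gatti (2020a) rule out every factor under $k$-voting. Their reduction separates a positive winning probability from zero.

The closest result to ours is by Castiglioni, Celli, and Gatti (2020b). Assuming the Exponential Time Hypothesis (ETH), they show that there is a constant $\epsilon^*>0$ for which any approximation by $\epsilon^*$-persuasive schemes takes time $N^{\tilde\Omega(\log N)}$ on inputs of size $N$. They also give a quasi-polynomial approximation scheme. Golowich (2026) studies the running time of the related free games as the error tends to zero.

The known polynomial-time approximation schemes lower the quota (Cheng et al. 2015; Castiglioni and Gatti 2021) or need a submodular objective (Xu 2020). We know of no earlier polynomial-time algorithm for general instances that keeps the quota with a constant $\epsilon<1$.

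Recent preprints claim to refute ETH; see MIT Hardness Group et al. (2026) and Kundu et al. (2026). We do not assume ETH. Our hardness results rest on $\mathsf P\ne\mathsf{NP}$, on $\mathsf{FPT}\neq\mathsf W[1]$, or on the Satisfiability Hypothesis of Stearns and Hunt (1990). None of these is known to be affected by those claims. We credit borrowed techniques where they are used.

## 3 Model

There are voters $R$, candidates $C=\{c_0,\dots,c_\ell\}$, and $n$ states of nature $\Theta$ with a full-support prior $\mu$. Voter $r$ gets utility $u_r(c,\theta)\in[0,1]$ from voting for $c$ in state $\theta$. All data are rational and listed explicitly, and $N$ is the input size. Under a *$k$-voting rule*, the sender wins if $c_0$ receives at least $k$ votes. We write $[t]=\{1,\dots,t\}$.

A public signaling scheme is equivalent to a decomposition $\mu=\sum_s\lambda_s p^s$ of the prior into posteriors $p^s\in\Delta(\Theta)$. In state $\theta$, signal $s$ is sent with probability $\lambda_s p^s(\theta)/\mu(\theta)$. Each signal recommends a candidate to each voter. The scheme is *$\epsilon$-persuasive* if, under each posterior, each recommendation is within $\epsilon$ of the voter's best expected utility. It is *persuasive* if this holds with $\epsilon=0$.

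Define
$$
g_r(p)=\min_{c\ne c_0}\sum_{\theta}p(\theta)\big(u_r(c_0,\theta)-u_r(c,\theta)\big),\qquad V_\epsilon(p)=\{r\in R: g_r(p)\ge-\epsilon\}.
$$
The *margin* $g_r$ is concave and takes values in $[-1,1]$. The sender can recommend $c_0$ to the voters in $V_\epsilon(p)$ and a best response to the others. We call $p$ *$\epsilon$-winning* if $|V_\epsilon(p)|\ge k$. Then $\mathrm{OPT}_\epsilon$ is the largest total weight of $\epsilon$-winning posteriors in a decomposition of $\mu$.

The value of the problem $\mathsf{K\text{-}V}$ of Castiglioni, Celli, and Gatti (2020a) with public signals is $\mathrm{OPT}_0$. An algorithm that returns an $\epsilon$-persuasive scheme achieving any positive fraction of $\mathrm{OPT}_0$ distinguishes $\mathrm{OPT}_0=1$ from $\mathrm{OPT}_\epsilon=0$. So does one with any additive loss below $1$.

**Example 1.** There are two equally likely states, two voters, two candidates, and $k=2$. Voter $i$ always gets $1$ from $c_1$. From $c_0$ she gets $1$ in state $\theta_i$ and $0$ otherwise, so $g_i(p)=p(\theta_i)-1$. Each of the two fully informative posteriors persuades one voter. Their average persuades both exactly when $\epsilon\ge1/2$. Thus $1/2$ is the tolerance at which the audiences of two messages can be merged. Our results show that this operation decides the complexity of the problem.

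## 4 Public Signaling with Tolerance Above One Half

Fix a rational $\eta\in(0,1/2]$, and let
$$\epsilon=\frac12+\eta,\qquad T=\left\lceil \frac{\ln(\ell/\eta)}{2\eta^2}\right\rceil .$$

We first look for one winning posterior, by local search. As in Cheng et al. (2015), a sample of size $T$ from a winning posterior nearly persuades most of its audience. It may also attract other voters. If these are many, merging already meets the quota. If they are few, the sample identifies the audience so accurately that a linear program makes progress.

**Lemma 1.** *Given a nonempty list $Z$ of rational posteriors, an algorithm running in time $|Z|^T$ times a polynomial either returns an $\epsilon$-winning posterior in $\mathrm{conv}(Z)$ or fails. It does not fail if $\mathrm{conv}(Z)$ contains a $0$-winning posterior.*

*Proof.* Start from any $x\in Z$ and repeat the following round.

1. Let $V=V_{2\eta}(x)$. For each average $z$ of $T$ elements of $Z$, with repetitions allowed, let $U_z=V\cup V_{2\eta}(z)$.
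2. If $|U_z|\ge k$ for some $z$, return $(x+z)/2$.
3. Otherwise, for each $z$, use linear programming to find an optimal solution $x_z$ of
$$\min_{p\in\mathrm{conv}(Z)}\ \sum_{r\in U_z}\max\{0,-g_r(p)\}.\tag{1}$$
4. If $|V_{2\eta}(x_z)|>|V|$ for some $z$, replace $x$ by $x_z$. Otherwise, fail.

There are at most $k+1$ rounds. Program (1) depends on $x$ only through the set $U_z$, so bit sizes do not grow from round to round.

In step 2, each $r\in U_z$ has margin at least $-2\eta$ at one of $x,z$ and at least $-1$ at the other. By concavity, $g_r((x+z)/2)\ge-\epsilon$. Hence the output is $\epsilon$-winning.

Now let $p^*\in\mathrm{conv}(Z)$ be $0$-winning, and fix $V^*\subseteq V_0(p^*)$ with $|V^*|=k$. Consider a round that reaches step 3, and let $b=|V^*\setminus V|$.

Write $p^*$ as the mean of a distribution on $Z$, and let $z$ be the average of $T$ independent draws. By Hoeffding's inequality and a union bound over the $\ell$ rivals, each $r\in V^*$ has $g_r(z)<-2\eta$ with probability at most $\ell e^{-2T\eta^2}\le\eta$. Hence some $z$ satisfies $|V^*\setminus U_z|\le\eta b$. For this $z$,
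$$|U_z|\ge|V|+(1-\eta)b\ge|V|+b/2.$$
Step 2 did not return, so $|U_z|<|V^*|$. Therefore
$$|U_z\setminus V^*|<|V^*\setminus U_z|\le\eta b.$$
At $p^*$, only the voters in $U_z\setminus V^*$ contribute to (1), each at most $1$. So the optimum of (1) is less than $\eta b$, and fewer than $b/2$ voters of $U_z$ have $g_r(x_z)<-2\eta$. It follows that
$$|V_{2\eta}(x_z)|>|U_z|-b/2\ge|V|,$$
and the round does not fail. ∎

We turn this into a signaling scheme by separating over the dual, as in Bhaskar et al. (2016). The use of a relaxed separation oracle follows Jain, Mahdian, and Salavatipour (2003). The freedom to choose $Z$ in Lemma 1 lets us avoid any loss in the objective.

**Theorem 2.** *An $\epsilon$-persuasive public scheme that wins with probability at least $\mathrm{OPT}_0$ can be computed deterministically in time $N^{O(T)}$. This is polynomial for every fixed $\epsilon>1/2$ and every fixed number of candidates.*

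*Proof.* For a finite set $\mathcal Q$ of posteriors, let
$$
\begin{aligned}
\mathrm{val}(\mathcal Q)&=\max\Big\{\sum_{p\in\mathcal Q}\lambda_p:\ \lambda\ge0,\ \sum_{p\in\mathcal Q}\lambda_p\,p\le\mu\Big\}\\
&=\min\{\mu\cdot y:\ y\ge0,\ y\cdot p\ge1\ \ \forall p\in\mathcal Q\}.
\end{aligned}
$$
A feasible $\lambda$ gives a scheme, with the unused part of $\mu$ pooled in one extra signal.

Let $\mathcal P_\epsilon$ consist of the vertices of all the polytopes
$$K_\epsilon(V)=\{p\in\Delta(\Theta):g_r(p)\ge-\epsilon\ \ \forall r\in V\},\qquad V\subseteq R,\ |V|=k.$$
Define $\mathcal P_0$ in the same way. Every $0$-winning posterior is a convex combination of members of $\mathcal P_0$, so $\mathrm{OPT}_0=\mathrm{val}(\mathcal P_0)$.

By Cramer's rule, we can compute $B=\mathrm{poly}(N)$ with two properties. Each vector in $\mathcal P_0\cup\mathcal P_\epsilon$ has a common denominator at most $2^B$. Each $\mathrm{val}(\mathcal Q)$ with $\mathcal Q\subseteq\mathcal P_0\cup\mathcal P_\epsilon$ has denominator at most $2^B$.

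**Oracle.** Given a rational $y\ge0$ with common denominator $D$, let $Z$ be the vertex set of
$$P=\{p\in\Delta(\Theta):y\cdot p\le1-2^{-B}/D\}.$$
Each vertex has at most two nonzero entries, so $|Z|\le n^2$. Moreover, $P$ contains every $p\in\mathcal P_0$ with $y\cdot p<1$.

If $Z$ is empty, or the algorithm of Lemma 1 fails on $Z$, the oracle *accepts* $y$. In this case $y\cdot p\ge1$ for all $p\in\mathcal P_0$, so $\mathrm{OPT}_0\le\mu\cdot y$.

Otherwise we obtain a set $V$ of $k$ voters such that $K_\epsilon(V)$ meets $P$. The oracle returns a vertex $p$ of $K_\epsilon(V)$ minimizing $y\cdot p$. Then $p\in\mathcal P_\epsilon$ and $y\cdot p<1$.

**Search.** For a rational $v$, test the nonemptiness of
$$\{y\ge0:\ \mu\cdot y\le v,\ y\cdot p\ge1\ \ \forall p\in\mathcal P_\epsilon\}$$
with the ellipsoid method (Grötschel, Lovász, and Schrijver 1988, Section 6.4). Check the constraints $y\ge0$ and $\mu\cdot y\le v$ directly, and call the oracle when they hold.

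If the oracle accepts, stop and conclude that $\mathrm{OPT}_0\le v$. The same conclusion holds if the method finds a feasible point, since the oracle must accept it. Otherwise, the method declares the polyhedron empty after seeing a polynomial-size set $\mathcal Q\subseteq\mathcal P_\epsilon$. This is also a valid run for the polyhedron with $\mathcal Q$ in place of $\mathcal P_\epsilon$, so $\mathrm{val}(\mathcal Q)>v$.

Perform binary search, starting from $v^-=-1$, $v^+=1$, and $\mathcal Q=\emptyset$. It yields $\mathcal Q\subseteq\mathcal P_\epsilon$ with
$$\mathrm{val}(\mathcal Q)>v^-,\qquad\mathrm{OPT}_0\le v^+,\qquad v^+-v^-\le2^{-2B}.$$
Distinct rationals with denominators at most $2^B$ differ by at least $2^{-2B}$. Hence $\mathrm{val}(\mathcal Q)\ge\mathrm{OPT}_0$, and solving the primal program for $\mathcal Q$ gives the scheme. ∎

## 5 Public Signaling with Tolerance Below One Half

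We now show that the constant in Theorem 2 cannot be lowered. We start from the following problem.

**Definition 1 (Slim CSP).** An instance has variables $x_1,\dots,x_\kappa$ ranging over $[h]^d$ and $M\ge1$ constraints, where $h\ge2$ and $4hM\le d$. Constraint $e\in[M]$ requires $(x_{j_e},x_{j'_e})\in E_e$ for an explicitly listed relation $E_e$. Every variable occurs in some constraint. The question is whether all constraints can be satisfied.

Our states will be pairs in $[t]\times A$. We call $\{i\}\times A$ the $i$-th *block*. The *graph* of a word $w\in A^t$ is $\{(i,w_i):i\in[t]\}$. The next lemma is proved in the Supplementary Material.

**Lemma 3.** *Fix $\eta>0$ with $1/\eta$ an integer. From a Slim CSP instance one can compute, in time $d^{O(d)}$, an even $t=O(d)$ with $\eta t$ an integer, a finite set $A$, sets $X_1,\dots,X_m\subseteq[t]\times A$, and $J\in[m]$ with the following properties.*

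1. *If the instance is satisfiable, there is a random word $w\in A^t$ such that each $w_i$ is uniform on $A$, and the graph of $w$ always lies in $X_j$ for at least $J$ indices $j$.*
2. *If it is unsatisfiable, then every nonnegative measure $\sigma$ with mass at most $1/t$ on each block has $\sigma(X_j)\ge\eta$ for fewer than $J$ indices $j$.*

To spread the posterior across blocks we use the half-set gadget of Althöfer (1994), as in Babichenko, Papadimitriou, and Rubinstein (2016) and later reductions from free games. The gadget leaves a mass of $\epsilon$ uncontrolled, whereas each of our remaining voters demands a mass of $1-\epsilon$. The second number exceeds the first exactly when $\epsilon<1/2$.

**Theorem 4.** *Fix $0\le\epsilon<1/2$. Unless $\mathsf{FPT}=\mathsf W[1]$, no polynomial-time algorithm distinguishes two-candidate instances with $\mathrm{OPT}_0=1$ from those with $\mathrm{OPT}_\epsilon=0$. This holds even with a uniform prior and utilities in $\{0,1\}$.*

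*Proof.* We first reduce from Slim CSP. Apply Lemma 3 with $\eta\le1/2-\epsilon$.

**Mapping.** Let $\Theta=[t]\times A$, with the uniform prior. For $S\subseteq[t]$, write $p(S)$ for the total mass of the blocks in $S$. There are two kinds of voters.

- For each $j\in[m]$, there is a *set voter*. She always gets $1$ from $c_1$. From $c_0$ she gets $1$ on $X_j$ and $0$ elsewhere. Her margin is $p(X_j)-1$.
- For each $S\subseteq[t]$ of size $t/2$, there are $m$ identical *balance voters*. On the blocks in $S$ they get $1$ from $c_0$ and $0$ from $c_1$, and on the other blocks the reverse. Their margin is $p(S)-p([t]\setminus S)$.

The quota is $k=m\binom{t}{t/2}+J$. The construction takes time $d^{O(d)}$.

**If the instance is satisfiable.** Draw $w$ as in Lemma 3, and take the uniform posterior on its graph. Each $w_i$ is uniform, so these posteriors average to the prior. Each of them gives margin $0$ to all balance voters and to at least $J$ set voters. Thus $\mathrm{OPT}_0=1$.

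**If the instance is unsatisfiable.** Suppose that $p$ is $\epsilon$-winning. Losing one group of balance voters leaves at most $m\binom t{t/2}<k$ votes. So $V_\epsilon(p)$ contains all balance voters, and $p(X_j)\ge1-\epsilon$ for at least $J$ indices $j$.

Let $S$ consist of the $t/2$ lightest blocks, and let $\omega$ be the largest mass of a block in $S$. The other $t/2$ blocks have mass at least $\omega$ each, so $\omega\le2/t$. Scale down $p$ within each block outside $S$ until that block has mass $\omega$. The total mass removed is
$$p([t]\setminus S)-\omega t/2\ \le\ p([t]\setminus S)-p(S)\ \le\ \epsilon,$$
where the last inequality comes from the balance voters for $S$.

Let $\sigma$ be half of the remaining measure. It has mass at most $1/t$ on each block, and $\sigma(X_j)\ge(1-2\epsilon)/2\ge\eta$ for at least $J$ indices. This contradicts Lemma 3. Thus $\mathrm{OPT}_\epsilon=0$.

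**From Clique.** Take a graph with $\nu$ vertices and a clique size $\kappa\ge2$. Let $h$ be the least integer with $h\ge2\kappa^2$ and $h^{h^2}\ge\nu$, and let $d=h^2$. Name the vertices by distinct elements of $[h]^d$. Use $\kappa$ variables, and require each of the $M=\binom\kappa2$ pairs to be adjacent vertices. Since $4hM\le h^2=d$, this is a Slim CSP instance. It is satisfiable exactly when the graph has a $\kappa$-clique.

If $h=2\kappa^2$, then $d$ depends only on $\kappa$. Otherwise $(h-1)^{(h-1)^2}<\nu$, which gives $h^{h^2}\le\nu^8$ and $d^d\le\nu^{16}$. So the election is built in time $f(\kappa)\nu^{O(1)}$ for a computable $f$. A polynomial-time distinguisher would therefore put the $\mathsf W[1]$-complete problem Clique in $\mathsf{FPT}$. ∎

Two consequences follow, with proofs in the Supplementary Material. The second assumes the *Satisfiability Hypothesis*: for no $\gamma>0$ can 3SAT formulas with $\nu$ variables and clauses in total be decided in time $2^{O(\nu^{1-\gamma})}$.

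**Corollary 1.** *Theorems 2 and 4 hold for plurality voting with two candidates.*

**Corollary 2.** *Fix $0\le\epsilon<1/2$ and $\gamma\in(0,1)$. Under the Satisfiability Hypothesis, the two cases of Theorem 4 cannot be distinguished in time $N^{O((\log N)^{1-\gamma})}$.*

Thus the $N^{O(\log N)}$-time scheme of Castiglioni, Celli, and Gatti (2020b) is nearly optimal throughout $0<\epsilon<1/2$.

## 6 Further Negative Results for Public Signaling

**Many candidates.** Theorem 2 is polynomial when $\ell$ is fixed. This restriction is needed, because rival candidates can do the work of the balance voters.

**Theorem 5.** *Fix $0\le\epsilon<1$, and let the number of candidates be part of the input. Unless $\mathsf{FPT}=\mathsf W[1]$, no polynomial-time algorithm distinguishes $\mathrm{OPT}_0=1$ from $\mathrm{OPT}_\epsilon=0$.*

*Proof.* Choose $0<\beta\le(1-\epsilon)/2$ with $1/\beta$ an integer, and apply Lemma 3 with $\eta=\beta^2$. Use the same states and prior as before, one voter for each $j\in[m]$, and $k=J$.

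Every voter always gets $\beta$ from $c_0$. There is a rival $c_S$ for each $S\subseteq[t]$ of size $\beta t$. Voter $j$ gets $0$ from $c_S$ on $X_j\setminus(S\times A)$, and $1$ elsewhere.

If the graph of $w$ lies in $X_j$, the uniform posterior on it gives voter $j$ utility exactly $\beta$ from every candidate. So satisfiable instances give $\mathrm{OPT}_0=1$.

Conversely, take any posterior $p$, and let $S$ consist of its $\beta t$ heaviest blocks. Every other block has mass at most $1/(\beta t)$. Let $\sigma$ be $\beta$ times the restriction of $p$ to those other blocks. If $j\in V_\epsilon(p)$, comparing $c_0$ with $c_S$ gives
$$p\big(X_j\setminus(S\times A)\big)\ge1-\epsilon-\beta\ge\beta,$$
so $\sigma(X_j)\ge\eta$. By Lemma 3, unsatisfiable instances give $\mathrm{OPT}_\epsilon=0$. The construction takes time $d^{O(d)}$, and the reduction from Clique is unchanged. ∎

**Relaxing the quota.** We return to two candidates and exact incentives, and use two published results.

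- There is $\zeta>0$ such that it is $\mathsf{NP}$-hard to distinguish 3-colorable graphs from graphs in which every 3-coloring leaves at least a $\zeta$ fraction of the edges monochromatic (Petrank 1994).
- If a two-prover game has value at most $1-\zeta'$, where $\zeta'>0$, its $\rho$-fold parallel repetition has value at most $c^\rho$. Here $c<1$ depends only on $\zeta'$ and the number of answers (Raz 1998).

Permuting colors to cover all answers is an idea of Feige et al. (2002). Penalizing a sparse random set of labels is in the spirit of Guruswami and Raghavendra (2009).

**Theorem 6.** *For every $\delta\in(0,1/2)$, it is $\mathsf{NP}$-hard to distinguish the following cases, even with two candidates.*

1. *Some persuasive public scheme gives $c_0$ at least $(1-\delta)|R|$ votes with probability one.*
2. *Every posterior $p$ has $|V_0(p)|\le\delta|R|$.*

*Proof.* By decreasing $\delta$, we may assume that $1/\delta$ is an integer. Given a graph with edge set $E$, consider the following game. The first prover gets a uniform $e\in\mathcal E=E^\rho$. She answers with one of the $6^\rho$ tuples $a$ of proper colorings of its edges. The second prover gets an *endpoint tuple* $v$ of $e$, formed by choosing a uniform endpoint of each edge, and answers with an element of $[3]^\rho$. They win if this answer equals $a|_v$, the tuple of colors that $a$ gives to $v$.

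In Petrank's negative case, the game with $\rho=1$ has value at most $1-\zeta/2$. Fix a constant $\rho$ that makes the value at most $\delta^2/2$ in this case.

**Mapping.** The states are the pairs $(e,a)$, with the uniform prior. There is a voter $(e,v,\chi)$ for each $e\in\mathcal E$, each endpoint tuple $v$ of $e$, and each map $\chi:[3]^\rho\to[1/\delta]$. A state $(e',a)$ *offends* this voter if $v$ is an endpoint tuple of $e'$ and $\chi(a|_v)=1$.

Let $\Lambda=2\cdot6^\rho/\delta$. In state $(e',a)$, the voter's utility from $c_0$ minus her utility from $c_1$ is
$$\frac1{\Lambda+1}\Big(\mathbf 1[e'=e]-\frac1{|\mathcal E|}-\Lambda\,\mathbf 1[(e',a)\text{ offends her}]\Big).$$
This lies in $[-1,1]$, so it can be realized by utilities in $[0,1]$. The instance has polynomial size.

**If the graph is 3-colorable.** Fix a proper coloring, and apply an independent uniform permutation of the colors in each of the $\rho$ coordinates. This gives an answer $a_e$ for every $e$. Take the uniform posterior on the states $(e,a_e)$. Each $a_e$ is uniform, so these posteriors average to the prior. Voter $(e,v,\chi)$ has margin $0$ unless $\chi$ maps the color tuple of $v$ to $1$. That happens for exactly a $\delta$ fraction of the voters.

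**In the negative case.** Fix a posterior $p$. Let $p_e=\sum_a p(e,a)$, and let $a_e$ maximize $p(e,a)$. Call $e$ *full* if $p_e\ge1/|\mathcal E|$, and *heavy* if $p_e>2/(\delta|\mathcal E|)$. At most a $\delta/2$ fraction of $\mathcal E$ is heavy. Let
$$\Gamma_v=\{a_{e'}|_v:\ e'\text{ is full and }v\text{ is an endpoint tuple of }e'\}.$$

Suppose that $(e,v,\chi)\in V_0(p)$ and $e$ is not heavy. Then $e$ is full, and the states that offend this voter have total mass less than $p_e/\Lambda\le6^{-\rho}/|\mathcal E|$. For every full $e'$, the state $(e',a_{e'})$ has mass at least $6^{-\rho}/|\mathcal E|$, so it does not offend her. Hence $\chi$ never takes the value $1$ on $\Gamma_v$.

Using $(1-\delta)^j\le1/(\delta j)$ for $j\ge1$, and counting terms with $e$ not full as zero, we get
$$
\frac{|V_0(p)|}{|R|}\le\frac\delta2+\mathbb E_{e,v}\Big[\mathbf 1[e\text{ full}]\,(1-\delta)^{|\Gamma_v|}\Big]\le\frac\delta2+\frac1\delta\,\mathbb E_{e,v}\left[\frac{\mathbf 1[e\text{ full}]}{|\Gamma_v|}\right].
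$$
The last expectation is at most the winning probability of provers who answer with $a_e$ and with a uniform element of $\Gamma_v$ (arbitrarily if $\Gamma_v$ is empty). It is therefore at most $\delta^2/2$, and $|V_0(p)|\le\delta|R|$. ∎

## 7 Discussion and Future Research

The two standard relaxations of public persuasion behave differently. Lowering the quota by any constant factor leaves the problem $\mathsf{NP}$-hard. Relaxing the incentives leaves it inapproximable at every tolerance below $1/2$. Above $1/2$, with a fixed number of candidates, the value $\mathrm{OPT}_0$ can be matched in polynomial time.

Neither argument covers $\epsilon=1/2$, since the exponents of both the algorithm and the reduction grow without bound near that value. Another open case is plurality voting with three or more candidates, where the sender must also split the opposition.

## Supplementary Material: Omitted Proofs

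The proof of Lemma 3 adapts three ideas from proof systems:

- checking many polynomial evaluations along one curve (see, e.g., Williams 2016);
- testing a masked matrix of codewords through random combinations of its rows (Ames et al. 2017);
- *mutual correlated agreement*, of which Lemma 8 is a known form (Zeilberger 2024; see also Ben-Sasson, Kopparty, and Saraf 2018).

Lemma 7 is a version of the Johnson bound. We prove both auxiliary lemmas to keep the argument self-contained.

**Lemma 7.** *Let $\beta>0$. If $S_1,\dots,S_L\subseteq[t]$ have size at least $\beta t$ and pairwise intersections of size at most $\beta^2t/2$, then $L\le2/\beta$.*

*Proof.* Let $\Sigma=\sum_j|S_j|\ge L\beta t$. By the Cauchy–Schwarz inequality,
$$\frac{\Sigma^2}t\le\sum_{j,j'}|S_j\cap S_{j'}|\le\Sigma+\frac{L^2\beta^2t}2\le\Sigma+\frac{\Sigma^2}{2t}.$$
So $\Sigma\le2t$, and the claim follows. ∎

Given $\eta$ and $d$ as in Lemma 3, set
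$$\alpha=\eta/2,\qquad t=8d/\alpha^4,\qquad q\text{ a prime with }\ 20t^2/\alpha^4<q\le40t^2/\alpha^4.$$
Then $t$ is even and $\eta t$ is an integer. Let $\mathbb F=\mathbb F_q$, and regard $[t]$, $[h]$, and $[M]$ as sets of nonzero field elements.

Let $\Pi$ be the space of univariate polynomials over $\mathbb F$ of degree at most $d$. Two distinct members of $\Pi$ agree on at most $d=\alpha^4t/8$ points. A word $u\in\mathbb F^t$ is *polynomial on* $S\subseteq[t]$ if it agrees on $S$ with a member of $\Pi$.

**Lemma 8.** *Let $u,v\in\mathbb F^t$. Call $\lambda\in\mathbb F$ bad if there is a set of at least $\alpha t$ positions on which $u+\lambda v$ is polynomial but $v$ is not. At most $6t/\alpha^2$ values are bad.*

*Proof.* For each bad $\lambda$, fix such a set $S_\lambda$ and a polynomial $P_\lambda\in\Pi$ that agrees with $u+\lambda v$ on it. Call $\lambda$ *crowded* if $|S_\lambda\cap S_{\lambda'}|>\alpha^2t/2$ for some bad $\lambda'\ne\lambda$. By Lemma 7, at most $2/\alpha$ bad values are not crowded.

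For a crowded $\lambda$ with partner $\lambda'$, put
$$Q=\frac{P_\lambda-P_{\lambda'}}{\lambda-\lambda'},\qquad P=P_\lambda-\lambda Q.$$
The pair $(P,Q)$ agrees with $(u,v)$ on $S_\lambda\cap S_{\lambda'}$. By Lemma 7 with $\beta=\alpha^2/2$, at most $4/\alpha^2$ pairs in $\Pi^2$ agree with $(u,v)$ on at least $\alpha^2t/2$ positions.

Since $v$ is not polynomial on $S_\lambda$, some $i\in S_\lambda$ has $v_i\ne Q(i)$. The equation $u_i+\lambda v_i=P(i)+\lambda Q(i)$ then determines $\lambda$ from $(P,Q,i)$. So at most $4t/\alpha^2$ values are crowded. Finally, $2/\alpha+4t/\alpha^2\le6t/\alpha^2$. ∎

### Proof of Lemma 3

**Constraints as polynomials.** For each $e\in[M]$, we construct a polynomial $\Psi_e$ on $\mathbb F^{2d}$, of total degree at most $4dh$, whose zero set is exactly $E_e$.

By interpolation, there is a polynomial $\Phi_e$ of degree less than $h$ in each variable that equals $0$ on $E_e$ and $1$ on the rest of $[h]^{2d}$. Written in a basis, the norm from $\mathbb F_{q^{2d}}$ to $\mathbb F$ is a form $\mathrm{Nm}$ of degree $2d$ in $2d$ variables that vanishes only at the origin of $\mathbb F^{2d}$. So
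$$H(z)=\mathrm{Nm}\Big(\prod_{a\in[h]}(z_1-a),\ \dots,\ \prod_{a\in[h]}(z_{2d}-a)\Big)$$
has degree at most $2dh$ and zero set $[h]^{2d}$. Take a non-square $\xi\in\mathbb F$, and let $\Psi_e=\Phi_e^2-\xi H^2$. This vanishes exactly where $\Phi_e=H=0$, that is, on $E_e$.

**Certificates.** For $b\in\Pi$, let $\bar b$ be $b$ with its degree-$d$ term deleted. We also view $\bar b$ as its coefficient vector in $\mathbb F^d$. Let $s=\kappa+d$. Since $\kappa\le2M\le d$, we have $s\le2d\le t$. A *certificate* is a tuple $f\in\Pi^s$.

Let $L_1,\dots,L_M$ be the Lagrange basis polynomials for the nodes $1,\dots,M$. For $\tau\in\mathbb F$, define $y^1_\tau,y^2_\tau,y^3_\tau\in\mathbb F^s$ by
$$
y^1_\tau\cdot f=\sum_e L_e(\tau)f_{j_e},\qquad y^2_\tau\cdot f=\sum_e L_e(\tau)f_{j'_e},\qquad y^3_\tau\cdot f=\sum_{j=1}^d\tau^{(j-1)d}f_{\kappa+j}.
$$
A triple $(b_1,b_2,b_3)\in\Pi^3$ *passes at* $\tau$ if
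$$\sum_e L_e(\tau)\,\Psi_e(\bar b_1,\bar b_2)=\bar b_3(\tau)\prod_{e\in[M]}(\tau-e).\tag{2}$$
A certificate $f$ passes at $\tau$ if the triple $b_l=y^l_\tau\cdot f$, $l=1,2,3$, does.

With this substitution, the left side of (2) is a polynomial $G(\tau)$ of degree at most $(4dh+1)(M-1)<4dhM\le d^2$. It depends only on $\bar f_1,\dots,\bar f_\kappa$, and it satisfies $G(e)=\Psi_e(\bar f_{j_e},\bar f_{j'_e})$ for $e\in[M]$. On the right side,
$$\bar b_3(\tau)=\sum_{j=1}^d\tau^{(j-1)d}\,\bar f_{\kappa+j}(\tau)$$
ranges over all polynomials of degree less than $d^2$ as $f_{\kappa+1},\dots,f_s$ vary. This has two consequences.

**(a)** If the instance is satisfiable, some certificate passes at every $\tau$. Indeed, let $\bar f_1,\dots,\bar f_\kappa$ be a solution. Then $\prod_e(\tau-e)$ divides $G$, and the last $d$ entries of $f$ can store the quotient. The degree-$d$ coefficients of $f$ may be chosen freely.

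**(b)** If the instance is unsatisfiable, every certificate passes at no more than $2d^2$ values of $\tau$. Indeed, $G(e)\ne0$ for some $e\in[M]$. So the two sides of (2) are distinct polynomials of degree less than $d^2+M\le2d^2$.

**The sets.** Let $A=\mathbb F^s$. A *question* is a pair $(y,\tau)\in\mathbb F^s\times\mathbb F$, and $J=q^{s+1}$ is the number of questions. For each question, and each $(b_0,b_1,b_2,b_3)\in\Pi^4$ such that $(b_1,b_2,b_3)$ passes at $\tau$, list the set
$$X=\big\{(i,a)\in[t]\times A:\ y\cdot a=b_0(i),\ \ y^l_\tau\cdot a=b_l(i)\ \text{ for }l=1,2,3\big\}.$$
Sets are counted with multiplicity.

There are $m\le Jq^{4(d+1)}$ sets. Also $m\ge J$, since for $\tau=0$ every choice of $y,b_0,b_1,b_2$ can be completed by some $b_3$. The extension field and the value tables of the $\Psi_e$ can be computed by brute force. The whole construction takes time $q^{O(d)}=d^{O(d)}$.

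**Property 1.** Take $f$ as in (a), with independent uniform degree-$d$ coefficients, and let $w_i=f(i)\in\mathbb F^s$. Since $i^d\ne0$, each $w_i$ is uniform on $A$. For each of the $J$ questions, the set given by $b_0=y\cdot f$ and $b_l=y^l_\tau\cdot f$ is on the list and contains the graph of $w$.

**Property 2, for words.** Suppose that the instance is unsatisfiable, and fix $w\in A^t$. Call a listed set $X$ *close* if $S_X=\{i:(i,w_i)\in X\}$ has size at least $\alpha t$. We show that fewer than $\alpha J$ sets are close.

View $w$ as $s$ rows $w^1,\dots,w^s\in\mathbb F^t$. Call $y\in\mathbb F^s$ *exceptional* if there is a set of at least $\alpha t$ positions on which $\sum_j y_jw^j$ is polynomial but some row is not. For each row $j$, fix all coordinates of $y$ except $y_j$, and apply Lemma 8 with $v=w^j$ and $u=\sum_{j'\ne j}y_{j'}w^{j'}$. A union bound over $j$ shows that at most a $6st/(\alpha^2q)$ fraction of the vectors $y$ are exceptional.

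Let $\mathcal L$ be the set of certificates $f$ with $f(i)=w_i$ for at least $\alpha t$ positions $i$. By Lemma 7, $|\mathcal L|\le2/\alpha$.

Suppose that $X$ is close and its question $(y,\tau)$ has $y$ not exceptional. On $S_X$, the word $\sum_j y_jw^j$ agrees with $b_0$. Hence every row is polynomial on $S_X$, and $w$ agrees on $S_X$ with some $f\in\mathcal L$. For $l=1,2,3$, the polynomials $b_l$ and $y^l_\tau\cdot f$ agree on $|S_X|>d$ points, so they are equal. Thus $f$ passes at $\tau$. By (b), this leaves at most $2d^2|\mathcal L|\le4d^2/\alpha$ possible values of $\tau$.

The fraction of questions that have a close set is therefore at most
$$\frac1q\Big(\frac{6st}{\alpha^2}+\frac{4d^2}\alpha\Big)\le\frac{10t^2}{\alpha^2q}<\frac{\alpha^2}2.$$
Two sets $X,X'$ listed for the same question differ in some $b_l$, so $|S_X\cap S_{X'}|\le d$. By Lemma 7, each question has at most $2/\alpha$ close sets. In total, fewer than $\alpha J$ sets are close.

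**Property 2, for measures.** Let $\sigma$ have mass at most $1/t$ on each block. Draw a word $w$ such that $\Pr[w_i=a]\ge t\,\sigma(i,a)$ for all $i$ and $a$. Then $\mathbb E|S_X|/t\ge\sigma(X)$ for every listed $X$. So a set with $\sigma(X)\ge\eta=2\alpha$ is close with probability at least $\alpha$. If there were $J$ such sets, some word would have at least $\alpha J$ close sets, which we have just excluded. ∎

### Proof of Corollary 1

With two candidates, plurality is the $k$-voting rule with $k=\lfloor|R|/2\rfloor+1$, so Theorem 2 applies.

For hardness, we use the padding of Castiglioni, Celli, and Gatti (2020a). If $|R|\le2k-1$, add $2k-1-|R|$ voters with constant margin $-1$. Otherwise, add $|R|-2k+1$ voters with constant margin $1$. Since $\epsilon<1$, the former never accept $c_0$, and the latter always vote for it. In both cases, $c_0$ has a strict majority exactly when at least $k$ original voters choose it. ∎

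### Proof of Corollary 2

We encode 3SAT as a Slim CSP by routing, in the spirit of Marx (2010). For $K$ a power of two, the Beneš network has $K$ inputs, $K$ outputs, and $O(K\log K)$ nodes and links. Any matching of inputs to outputs can be realized in it by node-disjoint paths, which can be found in polynomial time (Leighton 1992, Section 3.2).

Take a formula of size $\nu$. After a standard linear-size transformation, each variable occurs $O(1)$ times. Choose $K=\Theta(\sqrt\nu)$. Distribute the variables evenly among the inputs and the clauses evenly among the outputs. The occurrences of variables in clauses form a bipartite multigraph between inputs and outputs, with maximum degree $D=O(\sqrt\nu)$. Split it into $D$ matchings by König's edge-coloring theorem, and route each matching.

Each node becomes a CSP variable holding one bit per matching. Each link becomes a constraint: its two ends must agree on bit $j$ whenever a path of matching $j$ uses the link. Links at an input also require that bits standing for the same formula variable agree. Links at an output also require that the arriving bits satisfy the clauses placed there. This CSP is satisfiable exactly when the formula is.

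It has $M=O(\sqrt\nu\log\nu)$ constraints. With $h=2$ and labels padded to $d=\max\{D,8M\}$ bits, it is a Slim CSP instance. The mapping of Theorem 4 then produces an election in time, and hence of size, $2^{O(\sqrt\nu\log^2\nu)}$.

A distinguisher running in time $N^{O((\log N)^{1-\gamma})}$ would decide the formula in time
$$2^{O\left((\sqrt\nu\log^2\nu)^{2-\gamma}\right)}\le2^{O(\nu^{1-\gamma/3})},$$
contradicting the Satisfiability Hypothesis. ∎
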